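\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\O}{\mathcal{O}}

\title[A short proof for the Frobenius and factor universality problems]{A short proof for the Frobenius and\\factor universality problems of finite sets of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Mika and Szyku{\l}a proved that, for a finite list $L$ of binary words, it is PSPACE-complete to decide whether $L^*$ is cofinite, and also whether every word is a factor of a word in $L^*$.
They further showed that the associated extremal words can be exponentially long.
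We give a short and self-contained proof of these results.
It starts from an NFA and takes one word for each transition, together with two powers of a spacer letter.
A simple padding of the NFA ensures that wrongly spaced words need no separate treatment.
The lower bounds improve as well: the exponent grows from about $k/4$ to about $k/3$, where $k$ is the maximum length of a word in $L$, and from the fifth to the fourth root of the total length of $L$.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a finite set of words over an alphabet $\Sigma$.
There are two classical senses in which $L^*$ can be close to $\Sigma^*$: it may omit only finitely many words, or it may contain every word as a factor.
This paper concerns the difficulty of recognizing these two situations.
As in~\cite{MS}, we write $\norm{L}_1$ for the total length and $\norm{L}_\infty$ for the maximum length of the words in $L$.

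\subsection{Frobenius monoid problem}

Kao, Shallit, and Xu~\cite{KSX} carried the Frobenius coin problem over from integers to words.
Its decision version reads as follows.

\begin{problem}[Frobenius Monoid Problem]\label{pbm:frob}
Decide, for a finite set $L\subseteq\Sigma^*$ given as a list, whether $\Sigma^*\setminus L^*$ is finite.
\end{problem}

They found sets for which the longest omitted word is exponential in $\norm{L}_\infty$, but these sets are exponentially large themselves.
Xu and Shallit~\cite{XS} proved NP-hardness and membership in PSPACE for $L$ given by a regular expression.
Mika and Szyku{\l}a~\cite{MS} then showed that Problem~\ref{pbm:frob} is PSPACE-complete over every fixed alphabet with at least two letters.

\subsection{Factor universality problem}

A word is \emph{completable} for $L$ if it is a factor of a word in $L^*$, and \emph{incompletable} otherwise.

\begin{problem}[Factor Universality]\label{pbm:fu}
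Decide, for a finite set $L\subseteq\Sigma^*$ given as a list, whether all words over $\Sigma$ are completable for $L$.
\end{problem}

Restivo~\cite{Restivo} conjectured that a shortest incompletable word, if there is one, has length at most $2\norm{L}_\infty^2$.
The first counterexamples were still quadratic~\cite{FPS,GP}.
For codes, a bound polynomial in $\norm{L}_1$ is due to Kiefer and Mascle~\cite{KM}, and a bound quadratic in $\norm{L}_\infty$ appears in a recent preprint of Chandelkar and Chadha~\cite{CC}.
For arbitrary sets, Mika and Szyku{\l}a~\cite{MS} ruled out every polynomial bound.
They also proved that Problem~\ref{pbm:fu} is PSPACE-complete, again over every fixed alphabet with at least two letters, which answered a question from~\cite{RSX}.

\subsection{Contribution}

We reprove both PSPACE-completeness results for all these alphabets (Theorems~\ref{thm:frob} and~\ref{thm:fu}).
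We rely only on the PSPACE-hardness of NFA universality and on Savitch's theorem.
We also obtain binary sets whose longest omitted words, respectively shortest incompletable words, have length at least
\begin{equation}\label{eq:bounds}
2^{\norm{L}_\infty/3-\O(\log\norm{L}_\infty)},\qquad
2^{\varOmega(\sqrt[3]{|L|})},\qquad\text{and}\qquad
2^{\varOmega(\sqrt[4]{\norm{L}_1})}
\end{equation}
(Theorems~\ref{thm:omitted} and~\ref{thm:incompletable}).
This implies the bounds of~\cite{MS}, which are $\varOmega(\norm{L}_\infty 2^{\norm{L}_\infty/4})$, $2^{\varOmega(\sqrt[4]{|L|})}$, and $2^{\varOmega(\sqrt[5]{\norm{L}_1})}$.

The proof in~\cite{MS} passes through set rewriting systems, a DFA, and a binary DFA.
A computation is written as a sequence of letters separated by runs of a spacer of one prescribed length.
Much of the work concerns words that break this format.
The DFA has to detect them, and its sets of active states are followed through a series of lemmas for each of the two problems.

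Our construction does not detect wrong spacing.
We pad an NFA so that \emph{every wrong spacing is at least as easy to factorize as the correct one}.
The reason is that the sums $s+i$ with $s\in\{0,n\}$ and $0\le i<n$ cover all residues modulo $2n+1$ except $2n$.
One induction (Lemma~\ref{lem:any}) then serves both problems, and the list of words is given by a formula.
In particular, the error-detecting words, which make up most of the lists in~\cite{MS}, disappear.

Several ingredients come from~\cite{MS}: encoding a transition by a letter between two runs of a spacer, reducing the alphabet with a maximal prefix code, and the two binary counters.
So does the idea of running an NFA alongside a counter, for which Ben-Amram is acknowledged there.
We prove each of these in the form we need.
The upper bounds of~\cite{MS} are independent of the reductions, and we do not revisit them.

\section{Preliminaries}

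An \emph{automaton} over a finite non-empty alphabet $\Gamma$ consists of a finite non-empty set $Q$ of states and a set of transitions $(p,a,q)\in Q\times\Gamma\times Q$.
We write $p\xrightarrow{x}q$ if the word $x$ labels a path from $p$ to $q$.
A word that labels no path at all is \emph{killing}.
An \emph{NFA} is an automaton with an initial state and a set of final states.
It is \emph{universal} if it accepts every word, and deciding this is PSPACE-hard~\cite{MeyerStockmeyer}.
By the subset construction, a non-universal NFA with $b$ states rejects a word shorter than $2^b$.

The following fact is standard.

\begin{proposition}\label{pro:pspace}
Problems~\ref{pbm:frob} and~\ref{pbm:fu} are in PSPACE.
\end{proposition}
\begin{proof}
Attach to a state $o$ one cycle spelling each non-empty word of $L$, and consider the subset automaton.
The language $L^*$ is not cofinite if and only if some cycle of subsets is reachable from $\{o\}$ and leads to a subset without $o$.
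An incompletable word exists if and only if $\emptyset$ is reachable from the set of all states.
Both conditions can be verified nondeterministically in polynomial space, and $\mathrm{NPSPACE}=\mathrm{PSPACE}$~\cite{Savitch}.
\end{proof}

\section{Padded automata}\label{sec:padded}

\subsection{The construction}

\begin{definition}
An automaton with the states $0,1,\ldots,2n$, where $n\ge1$, is \emph{padded} if along with every transition $(p,a,q)$ it has
\begin{itemize}
\item[(P1)] the transitions $(p,a,0)$ and $(p,a,n)$, and
\item[(P2)] the transitions $(p',a,q)$ for all $p'>n$.
\end{itemize}
\end{definition}

Let $\alpha\notin\Gamma$ be a new letter.
To a padded automaton $\mathcal{A}$ we assign the set
\[
T=T(\mathcal{A})=\{\alpha^{2n+1},\alpha^{2n+2}\}\ \cup\ \{\alpha^{2n-p}\,a\,\alpha^{q}\mid (p,a,q)\text{ is a transition of }\mathcal{A}\}.
\]
The words of the second kind are called \emph{tiles}.
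The \emph{skeleton} of a word over $\Gamma\cup\{\alpha\}$ is obtained by deleting every $\alpha$.
For $x=a_1\cdots a_k\in\Gamma^+$, the correctly spaced word with the skeleton $x$ is
\[
\widehat{x}=a_1\alpha^{2n}a_2\alpha^{2n}\cdots\alpha^{2n}a_k.
\]

\begin{example}
Let $n=3$, and take the transitions $(p,a,q)$ with $p\in\{1,4,5,6\}$ and $q\in\{0,2,3\}$.
The tiles are $\alpha^i a\alpha^j$ with $i\in\{5,2,1,0\}$ and $j\in\{0,2,3\}$.
Two adjacent tiles can have any number of spacers from $0$ to $5$ between their letters $a$, but not $6$.
Thus $a\alpha^6a$ is incompletable, which reflects that $aa$ is killing.
\end{example}

\subsection{Correctness}

With the correct spacing, a factorization gives a path.

\begin{lemma}\label{lem:correct}
Let $x\in\Gamma^+$, and let $p,q$ be states.
If $\widehat{x}$ is completable for $T$, then $x$ labels a path.
If $\alpha^{2n-p}\,\widehat{x}\,\alpha^q\in T^*$, then $p\xrightarrow{x}q$.
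\end{lemma}
\begin{proof}
Consider a factorization over $T$ of a word containing $\widehat{x}$.
Each letter $a_i$ of $x=a_1\cdots a_k$ lies in its own tile, which comes from a transition $(p_i,a_i,q_i)$.
The two powers of $\alpha$ in $T$ are longer than $2n$, so these tiles are adjacent.
Hence $q_i+(2n-p_{i+1})=2n$, that is, $q_i=p_{i+1}$.
In the second statement, there is no room for a power of $\alpha$ at either end, so $p_1=p$ and $q_k=q$.
\end{proof}

Conversely, a path gives a factorization for \emph{every} spacing.

\begin{lemma}\label{lem:any}
Let $x=a_1\cdots a_k\in\Gamma^+$.
If $p\xrightarrow{x}q$, then for all $g_1,\ldots,g_{k-1}\ge0$,
\[
\alpha^{2n-p}\,a_1\alpha^{g_1}a_2\cdots\alpha^{g_{k-1}}a_k\,\alpha^{q}\in T^*.
\]
Consequently, a word with the skeleton $x$ is completable if $x$ labels some path, and it belongs to $T^*$ if $x$ labels a path from every state to every state.
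\end{lemma}
\begin{proof}
We use induction on $k$.
For $k=1$, the word is a tile.
For $k>1$, write $g_{k-1}=t(2n+1)+g$ with $0\le g\le 2n$.
We look for states $s,s'$ such that
\[
p\xrightarrow{a_1\cdots a_{k-1}}s,\qquad s'\xrightarrow{a_k}q,\qquad s+(2n-s')=g.
\]
If $g=2n$, let $s=s'$ be the penultimate state of the given path.
If $g<2n$, choose $s\in\{0,n\}$ with $0\le g-s<n$, and let $s'=2n-(g-s)>n$.
Then the first path exists by~(P1) and the second by~(P2).
In both cases, our word is the product of the word that the induction hypothesis gives for the first path, $t$ copies of $\alpha^{2n+1}$, and the tile $\alpha^{2n-s'}a_k\alpha^q$.

Both consequences follow by attaching copies of $\alpha^{2n+1}$ at the two ends.
For the second one, choose $2n-p$ and $q$ to be the remainders modulo $2n+1$ of the numbers of leading and trailing letters~$\alpha$.
\end{proof}

\subsection{Encoding over a fixed alphabet}\label{subsec:code}

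Fix an alphabet $\Sigma$ with $d\ge2$ letters, one of which is $0$, and let $r=\lceil\log_d|\Gamma|\rceil$.
A \emph{block} is a word in $\Sigma^{r+1}$ that does not begin with $0$, and a \emph{stub} is a non-empty proper prefix of a block.
Let $X$ consist of $0$ and all the blocks.
Parsing words from left to right shows the following.
\begin{itemize}
\item[(X1)] Factorizations over $X$ are unique, and $u,uv\in X^*$ implies $v\in X^*$.
\item[(X2)] Every $u\in\Sigma^*$ is a word of $X^*$ followed by at most one stub. Hence $u0^r\in X^*$.
\end{itemize}
There are at least $|\Gamma|$ blocks.
Map them onto $\Gamma$ in any way, and map $0$ to $\alpha$.
This defines a surjective morphism $\varphi\colon X^*\to(\Gamma\cup\{\alpha\})^*$.
It sends each word of $X$ to a single letter, so $(\varphi^{-1}(T))^*=\varphi^{-1}(T^*)$.

The set $\varphi^{-1}(T)$ consists of two powers of $0$ and of some words $0^ic0^j$, where $i,j\le2n$ and $c$ is a block.
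There are fewer than $d^{r+1}\le d^2|\Gamma|$ blocks and stubs.
Thus $\varphi^{-1}(T)$ together with the stubs has $\O(n^2|\Gamma|)$ words, and it can be listed in polynomial time.

\section{The Frobenius monoid problem}\label{sec:frob}

\subsection{Unavoidable languages}

A word \emph{avoids} a language $K\subseteq\Gamma^+$ if it has no factor in $K$.
The language $K$ is \emph{unavoidable} if only finitely many words over $\Gamma$ avoid it.

The increasing counter of~\cite{MS} can be put in these terms, and the extremal words are then those of Zimin~\cite{Zimin}.
Over the alphabet $[b]=\{1,\ldots,b\}$, let
\[
Z_b=\bigcup_{j\in[b]} j\,\{1,\ldots,j-1\}^*\,j.
\]
This language has an NFA with $b+2$ states: an initial state, a final state, and one state for each $j$.

\begin{lemma}\label{lem:zimin}
The longest words over $[b]$ that avoid $Z_b$ have length $2^b-1$.
\end{lemma}
\begin{proof}
A word avoids $Z_b$ if and only if it has the form $u$ or $u\,b\,v$, where $u,v\in[b-1]^*$ avoid $Z_{b-1}$.
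So the maximum length satisfies $\ell_b=2\ell_{b-1}+1$, with $\ell_0=0$.
\end{proof}

\begin{lemma}\label{lem:unavoidable}
It is PSPACE-hard to decide whether the language of an NFA is unavoidable, even if the NFA has exactly one final state and this state is not initial.
\end{lemma}
\begin{proof}
Let $\mathcal{M}$ be an NFA with $b$ states over an alphabet $\Delta$.
A word $y$ over $\Delta\times[b]$ has two tracks, one over $\Delta$ and one over $[b]$.
Over $\Gamma=(\Delta\times[b])\cup\{\#\}$, let $K$ consist of the words $\#y\#$ such that $\mathcal{M}$ accepts the first track of $y$, and of the words $y$ whose second track is in $Z_b$.
Placing $\mathcal{M}$ between the initial and the final state of the NFA for $Z_b$, with transitions on $\#$, gives an NFA for $K$ of the required form.

If $\mathcal{M}$ is universal, then a word avoiding $K$ contains at most one $\#$, so it is shorter than $2^{b+1}$ by Lemma~\ref{lem:zimin}.
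Otherwise, $\mathcal{M}$ rejects a word shorter than $2^b$.
By the same lemma, this word is the first track of some $y$ whose second track avoids $Z_b$.
Then all powers of $\#y$ avoid $K$.
\end{proof}

\subsection{The construction}

Let $\mathcal{N}$ be an NFA as in Lemma~\ref{lem:unavoidable}, with $n+1$ states and the language $K\subseteq\Gamma^+$.
Name its states $0,\ldots,n-1$ and $n+1$, where $0$ is initial and $n+1$ is final.
Extend the set of states to $\{0,\ldots,2n\}$, and add \emph{all} transitions $(p,a,q)$ with $p>n$ or $q\in\{0,n\}$.
The resulting automaton $\mathcal{A}$ is padded.

The set $T=T(\mathcal{A})$ contains $a\alpha^i$ and $\alpha^ia$ for all $a\in\Gamma$ and $0\le i\le2n$.
Since it also contains $\alpha^{2n+1}$,
\begin{equation}\label{eq:ends}
\text{every word that begins or ends with a letter of $\Gamma$ is in $T^*$.}
\end{equation}

\begin{lemma}\label{lem:frob}
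If $x\in\Gamma^+$ avoids $K$, then $\alpha^{2n}\,\widehat{x}\,\alpha^{n+1}\notin T^*$.
If $K$ is unavoidable, then $T^*$ is cofinite.
Hence $T^*$ is cofinite if and only if $K$ is unavoidable.
\end{lemma}
\begin{proof}
If $\alpha^{2n}\,\widehat{x}\,\alpha^{n+1}\in T^*$, then $0\xrightarrow{x}n+1$ in $\mathcal{A}$ by Lemma~\ref{lem:correct}.
Stop this path at its first state greater than $n$, and then keep only the part from the last visit to $\{0,n\}$ onwards.
This part uses no added transition, so it is a non-empty path of $\mathcal{N}$.
Its ends must therefore be $0$ and $n+1$, and $x$ has a factor in $K$.

Now let $K$ be unavoidable and let $w\notin T^*$.
Suppose that the skeleton of $w$ is $yzy'$ with $z\in K$ and $y,y'$ non-empty.
Then $p\xrightarrow{y}0\xrightarrow{z}n+1\xrightarrow{y'}q$ for all states $p,q$, and Lemma~\ref{lem:any} gives $w\in T^*$.
So the skeleton of $w$ has bounded length.
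Next, suppose that $w=u\alpha^gv$, where $\alpha^g$ is a maximal run and $g\ge(2n+1)^2$.
Then $\alpha^g\in\{\alpha^{2n+1},\alpha^{2n+2}\}^*$, and each of $u,v$ is empty or covered by~\eqref{eq:ends}, so again $w\in T^*$.
Thus the runs of $\alpha$ in $w$ are bounded too, and there are finitely many such~$w$.
\end{proof}

\subsection{Binarization}

Let $L\subseteq\Sigma^*$ consist of $\varphi^{-1}(T)$ and all the stubs.

\begin{lemma}\label{lem:frob-bin}
A word $u\in X^*$ is in $L^*$ if and only if $\varphi(u)\in T^*$.
Moreover, $L^*$ is cofinite if and only if $T^*$ is cofinite.
\end{lemma}
\begin{proof}
The word $u$ has a factorization over $L$ without stubs exactly when $\varphi(u)\in T^*$.
If it has a factorization with a stub, cut it as $u=u'v$ just before the first stub.
Then $\varphi(u')\in T^*$, and $v\in X^*$ by~(X1).
Since $v$ begins with a letter other than $0$, we get $\varphi(v)\in T^*$ from~\eqref{eq:ends}.
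So $\varphi(u)\in T^*$ in this case as well.

As $\varphi$ is surjective and finite-to-one, $T^*$ is cofinite if and only if $X^*\setminus L^*$ is finite.
Since $L$ contains the stubs, (X2) shows that this holds if and only if $\Sigma^*\setminus L^*$ is finite.
\end{proof}

Lemmas~\ref{lem:unavoidable}--\ref{lem:frob-bin} and Proposition~\ref{pro:pspace} give

\begin{theorem}\label{thm:frob}
Problem~\ref{pbm:frob} is PSPACE-complete over every fixed alphabet with at least two letters.
\end{theorem}

\section{The factor universality problem}\label{sec:fu}

\subsection{The construction}

Let $\mathcal{N}$ be any automaton over $\Gamma$, with the states $1,\ldots,n-1$.
Extend the set of states to $\{0,\ldots,2n\}$, and replace each transition $(p,a,q)$ with all the transitions
\[
(p',a,q'),\qquad p'\in\{p\}\cup\{n+1,\ldots,2n\},\quad q'\in\{q,0,n\}.
\]
The resulting automaton $\mathcal{A}$ is padded and contains $\mathcal{N}$.
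Let $T=T(\mathcal{A})$.

\begin{lemma}\label{lem:fu}
If $x$ is killing for $\mathcal{N}$, then $\widehat{x}$ is incompletable for $T$.
If $w$ is incompletable for $T$, then its skeleton is killing for $\mathcal{N}$.
\end{lemma}
\begin{proof}
No transition leaves $0$ or $n$, and none enters a state greater than $n$.
So new states occur only at the ends of a path, and replacing each transition with one it came from turns a non-empty path of $\mathcal{A}$ into a path of $\mathcal{N}$.
Thus the two automata have the same killing words.
The first claim now follows from Lemma~\ref{lem:correct}.
The second follows from Lemma~\ref{lem:any}, where the skeleton is non-empty because all powers of $\alpha$ are completable.
\end{proof}

\subsection{Binarization}

This time, let $L=\varphi^{-1}(T)$.

\begin{lemma}\label{lem:fu-bin}
If $\mathcal{N}$ has a killing word, then $L$ has an incompletable word.
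If $u$ is incompletable for $L$, then $\mathcal{N}$ has a killing word of length at most $|u|$.
\end{lemma}
\begin{proof}
Let $x$ be killing, and choose $v\in X^*$ with $\varphi(v)=\widehat{x}$.
Suppose that $y0^rvz\in L^*$ for some $y,z$.
Then $y0^r\in X^*$ by~(X2), and so $z\in X^*$ by~(X1).
Hence $\varphi(y0^r)\,\widehat{x}\,\varphi(z)\in T^*$, contrary to Lemma~\ref{lem:fu}.
Therefore $0^rv$ is incompletable.

Let $u$ be incompletable for $L$.
Then $\varphi(u0^r)$ is incompletable for $T$, because any completion would lift through $\varphi$ to a completion of $u0^r$.
Its skeleton is killing by Lemma~\ref{lem:fu}.
This skeleton has at most $|u|$ letters, since every block of $u0^r$ begins inside $u$.
\end{proof}

\begin{theorem}\label{thm:fu}
Problem~\ref{pbm:fu} is PSPACE-complete over every fixed alphabet with at least two letters.
\end{theorem}
\begin{proof}
By Proposition~\ref{pro:pspace} and Lemma~\ref{lem:fu-bin}, it suffices to know that the absence of a killing word is PSPACE-hard to decide.
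We recall the argument of Kao, Rampersad, and Shallit~\cite{KRS}.
Given an NFA $\mathcal{M}$, obtain $\mathcal{N}$ by adding transitions on a new letter $\#$ from all the final states to the initial state.
If $\mathcal{M}$ rejects $y$, then $\#y\#$ is killing.
If $\mathcal{M}$ is universal, then every word $y_1\#y_2\#\cdots\#y_t$, where the $y_i$ do not contain $\#$, labels a path assembled from accepting paths for the $y_i$.
\end{proof}

\section{Lower bounds}

Let $\Sigma=\{0,1\}$.
We apply each of the two constructions to a $b$-bit counter, with $\Gamma=[b]$ and $n=b+1$.
In both constructions, every transition $(p,a,q)$ of $\mathcal{A}$ has $q\le n+1$ or $p>n$, so the words of $T$ have length at most $3n+2$.
The encoding adds at most $r$ letters to each of them.
With the count from Subsection~\ref{subsec:code}, we get
\[
b<\norm{L}_\infty\le 3b+5+\lceil\log_2b\rceil,\qquad |L|\in\O(b^3),\qquad \norm{L}_1\in\O(b^4).
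\]
Therefore, a length of at least $2^b-1$ satisfies all three bounds in~\eqref{eq:bounds}.

\subsection{The longest omitted words}

\begin{theorem}\label{thm:omitted}
For infinitely many finite sets $L\subseteq\{0,1\}^*$, the language $L^*$ is cofinite and the length of the longest words outside it satisfies the lower bounds~\eqref{eq:bounds}.
\end{theorem}
\begin{proof}
Apply the construction of Section~\ref{sec:frob} to the NFA with $b+2$ states for $Z_b$.
By Lemma~\ref{lem:zimin}, the language $Z_b$ is unavoidable, and a word $x$ of length $2^b-1$ avoids it.
By Lemmas~\ref{lem:frob} and~\ref{lem:frob-bin}, $L^*$ is cofinite and omits every preimage of $\alpha^{2n}\,\widehat{x}\,\alpha^{n+1}$ under $\varphi$.
These preimages are longer than $x$.
\end{proof}

\subsection{The shortest incompletable words}

\begin{theorem}\label{thm:incompletable}
For infinitely many finite sets $L\subseteq\{0,1\}^*$, incompletable words exist and the length of the shortest ones satisfies the lower bounds~\eqref{eq:bounds}.
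\end{theorem}
\begin{proof}
Let $\mathcal{N}$ be the decreasing counter of~\cite{MS}.
Both its set of states and its alphabet are $[b]$.
The letter $j$ leads from a state $i>j$ to $i$, from the state $j$ to all the smaller states, and from a state $i<j$ to all states.
Give a subset $S\subseteq[b]$ the value $\sum_{i\in S}2^{i-1}$.
On a non-empty $S$, the letter $j$ changes nothing if $j<\min S$, lowers the value by exactly one if $j=\min S$, and yields $[b]$ if $j>\min S$.
A word is killing exactly when it takes $[b]$ to $\emptyset$, so killing words exist and the shortest one has length $2^b-1$.
By Lemma~\ref{lem:fu-bin}, the set $L$ from Section~\ref{sec:fu} has incompletable words, and none of them is shorter than $2^b-1$.
\end{proof}

\end{document}
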